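\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\cz}{\mathbb C}
\newcommand{\gz}{\mathbb Z}
\newcommand{\qz}{\mathbb Q}
\newcommand{\az}{\mathbb A}
\newcommand{\pr}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\dM}{\mathbf M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cala}{\mathcal A}
\newcommand{\cald}{\mathcal D}
\newcommand{\calf}{\mathcal F}
\newcommand{\call}{\mathcal L}
\newcommand{\caln}{\mathcal N}
\newcommand{\calo}{\mathcal O}
\newcommand{\cals}{\mathcal S}
\newcommand{\calt}{\mathcal T}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
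\DeclareMathOperator{\rk}{rk}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title{Algebraic and symplectic Kuranishi charts coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Gromov-Witten invariants are integrals over the moduli space $\M$ of stable maps to an algebraic or symplectic manifold. This space is usually singular and of too large a dimension. All definitions of its virtual fundamental class imitate one model, in which $\M$ is the zero locus of a section of a vector bundle over an orbifold and the virtual class is the localized Euler class.

In algebraic geometry such a presentation is readily available only locally. The constructions of Li and Tian \cite{LT1} and of Behrend and Fantechi \cite{Be}, \cite{BF} work instead with its first order part, the obstruction theory. In symplectic geometry one obtains presentations by perturbing the Cauchy-Riemann equation \cite{FO}, \cite{LT2}, \cite{Ru}, \cite{Si1}. The last two references do this globally. In the form due to Abouzaid, McLean and Smith \cite{AMS1}, \cite{AMS2} and to Hirschi and Swaminathan \cite{HS}, the result is called a \emph{global Kuranishi chart}. It contains much more than a rational homology class. For instance it gives invariants in complex and Morava $K$-theory.

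For projective manifolds, Siebert \cite{Si2} and Li and Tian \cite{LT3} proved that the algebraic and the symplectic virtual class agree in rational homology. Their proofs use holomorphic models locally on $\M$, and Siebert remarks that a global holomorphic model may fail to exist. We show that there is always one, even an algebraic one, and that the comparison holds for the charts themselves.

\begin{theorem}\label{main}
Let $X$ be a complex projective manifold, $\beta\in H_2(X;\gz)$, $g,n\ge0$. Let $\M$ be the moduli stack of stable maps to $X$ of genus $g$ and class $\beta$ with $n$ marked points, and $\fM$ the stack of prestable curves.
\begin{enumerate}
\item There are a smooth projective Deligne-Mumford stack $A$, an algebraic vector bundle $E$ on $A$ and an algebraic section $s$ whose derived zero locus is the derived moduli stack of stable maps. In particular the zero locus of $s$ is $\M$, with the obstruction theory of \cite{Be}. The evaluation map extends to $A$. On a Zariski neighbourhood of $\M$ the universal curve extends too, and the resulting morphism to $\fM\times X^n$ is smooth.
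\item Every smooth symplectic chart for $\M$ is equivalent to $(A,E,s)$. That is, after stabilizing each side by a vector bundle, there is a diffeomorphism between neighbourhoods of $\M$ which is the identity on $\M$ and identifies the bundles, the sections and the stable complex structures.
\end{enumerate}
\end{theorem}

Symplectic charts are defined in Section~\ref{sec:gauge}, following \cite{AMS2}. Their perturbation terms vanish near the nodes; the variant in \cite{HS} is not treated here. The section of a symplectic chart need only be continuous, but it becomes smooth after a small deformation (Lemma~\ref{smoothing}). Hence every invariant of stably complex charts that is insensitive to equivalence and deformation can be computed from the algebraic triple $(A,E,s)$. The equality of rational virtual classes is the first instance. The theorem also says that, for any target and in any genus, the Gromov-Witten class is the push-forward of the top Chern class of an algebraic vector bundle on a smooth projective orbifold.

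Our second result removes projectivity from the comparison of virtual classes. The theorems of \cite{Si2} and \cite{LT3} assume it; an ample line bundle is what provides a global resolution of the obstruction theory. The analytic virtual class can be defined without one (Section~\ref{sec:cones}).

\begin{theorem}\label{kaehler}
Let $X$ be a compact complex manifold whose complex structure is tamed by a symplectic form, for example a compact K\"ahler manifold. Then every smooth symplectic chart for $\M$ is locally equivalent to a holomorphic chart, and the analytic and symplectic virtual classes coincide in $H_*(\M;\qz)$.
\end{theorem}

It follows that the Gromov-Witten classes of a compact K\"ahler manifold are Hodge classes (Corollary~\ref{hodge}). We do not know whether a \emph{global} holomorphic chart always exists when $X$ is K\"ahler and not projective. Whenever one exists it is equivalent to the smooth symplectic charts (Theorem~\ref{comparison}).

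\medskip
The proof of Theorem~\ref{main} has three steps. The first is the construction of $A$ in Chapter~2. We embed the derived moduli stack into a smooth stack, and deform it there with the fibre coordinates of a very negative vector bundle $E$ as parameters. Negativity makes all obstructions vanish, and a surjective first order term makes the total space of the deformation smooth. Negativity also makes the total space of $E$ proper over an affine space. The theorems of Grothendieck and Artin can therefore be used to replace the formal deformation by an algebraic one.

The second step, in Chapter~3, gives the spaces of perturbed holomorphic maps a natural smooth structure, also in the directions that smooth the nodes. Here integrability of the complex structure is essential.

The third step, in Chapter~4, extends the universal map from $\M$ to a family $\Phi$ of smooth maps parametrized by $A$, in such a way that $\dbar\Phi$ is a linear expression in $s$. Solving an equation that contains both this perturbation and the symplectic one produces a morphism of charts. The inverse function theorem turns it into an equivalence.

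Chapter~1 fixes the terminology and constructs holomorphic charts locally. Chapter~5 deduces Theorem~\ref{kaehler} by means of Siebert's limit cones.

\medskip
Several ingredients are borrowed. Embeddings of $\M$ into smooth stacks go back to \cite{GP}, and global dg-models with more than two terms to \cite{CK}. The use of negative bundles to kill obstructions to all orders is due to Grauert \cite{Gr}; a recent application of negative bundles in a similar spirit is \cite{FL}. Keeping maps holomorphic near the nodes is an idea of \cite{Si2}, see also \cite{RRS}. The passage from \v Cech to Dolbeault representatives of the obstruction underlies both \cite{Si2} and \cite{LT3}. Combining two perturbations is the usual way of comparing two symplectic charts \cite{AMS2}, \cite{HS}. That a quasi-isomorphism of tangent complexes yields an equivalence is a familiar principle for Kuranishi spaces \cite{Jo}.

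\section{Kuranishi charts in GW-theory}

Unless stated otherwise $X$ is as in Theorem~\ref{kaehler}. Then $\M$ is an analytic orbispace \cite[Prop.~1.2]{Si2}, compact by Gromov's theorem. Let $d$ be its expected complex dimension. The stack $\fM$ of prestable curves of genus $g$ with $n$ marked points is smooth. For $S\to\fM$ we write $\pi:C_S\to S$ for the corresponding family. The universal map is $u:C_\M\to X$. We put
\[
  \Ob=R^1\pi_*u^*T_X,\qquad \Ob_x=H^1(C_x,u^*T_X)\quad(x\in\M).
\]
Orbifolds need not be effective, and bundles over them are orbibundles.

\subsection{Charts and their equivalence}

\begin{defi}
A \emph{chart} for an open subset $\M'\subset\M$ consists of a smooth orbifold $\tilde Z$, a smooth real vector bundle $F$ on it and a continuous section $s$, together with
\begin{itemize}
\item an isomorphism $s^{-1}(0)\simeq\M'$ of topological orbispaces,
\item a stable complex structure on $(T_{\tilde Z}-F)|_{\M'}$,
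\item linear maps $o_x:F_x\to\Ob_x$ for $x\in\M'$.
\end{itemize}
The chart is \emph{smooth} if $s$ is smooth.
\end{defi}

The \emph{stabilization} of a chart by a vector bundle $V$ on $\tilde Z$ is
$(\Tot V,\,F\oplus V,\,s\oplus s_{\rm can})$, where $s_{\rm can}$ is the tautological section. It inherits the stable complex structure, and $o$ is extended by zero.

Two charts are \emph{equivalent near} a compact set $K_0\subset\M$ if, after shrinking around $K_0$ and stabilizing, they become isomorphic on neighbourhoods of $K_0$. An isomorphism is a diffeomorphism, equal to the identity on the zero loci, together with a smooth isomorphism of bundles. It has to respect the sections, the maps $o_x$, and the stable complex structures up to homotopy. This is an equivalence relation, because near the zero section every bundle on $\Tot V$ is pulled back from the base. For $K_0=\M$ we just say \emph{equivalent}.

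A \emph{deformation} of a chart for $\M$ is a homotopy of its section whose zero locus in $\tilde Z\times[0,1]$ is identified with $\M\times[0,1]$.

\subsection{Holomorphic charts, local construction}

Suppose that $\M'$ is embedded over $\fM$ into a complex orbifold $A\to\fM$, with ideal sheaf $I$. The differences of local holomorphic extensions of $u$ to $C_A$ define a class
\[
  \ob\in H^1\big(C_{\M'},\pi^*(I/I^2)\otimes u^*T_X\big),
\]
the obstruction to extending $u$ to the first infinitesimal neighbourhood.

\begin{defi}\label{holchart}
A \emph{holomorphic chart} for $\M'$ consists of a complex orbifold $A$ with a smooth representable morphism to $\fM$, a holomorphic section $s$ of a holomorphic vector bundle $E$, an isomorphism of analytic orbispaces $s^{-1}(0)\simeq\M'$ over $\fM$, and a class $\eta\in H^1(C_{\M'},\pi^*E^\vee\otimes u^*T_X)$, such that
\begin{itemize}
\item[(a)] the map $s:E^\vee\to I/I^2$ sends $\eta$ to $\ob$,
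\item[(b)] for all $x\in\M'$ the sequence
$T_{A/\fM,x}\xrightarrow{ds}E_x\xrightarrow{\eta_x}\Ob_x\to0$ is exact.
\end{itemize}
\end{defi}

This is a chart with $o_x=\eta_x$. The kernel of $ds$ in (b) is $T_{\M/\fM,x}=H^0(C_x,u^*T_X)$. Condition (a) says that the obstruction theory $(R\pi_*u^*T_X)^\vee\to[I/I^2\to\Omega_{A/\fM}|_{\M'}]$ lifts to $[E^\vee\to\Omega_{A/\fM}]|_{\M'}$, and (b) says that the lift is an isomorphism.

Local existence is a standard piece of deformation theory, cf.\ \cite{LT1}. We give the proof to make clear that projectivity is not involved.

\begin{prop}\label{localcharts}
Every $x\in\M$ has a neighbourhood that admits a holomorphic chart.
\end{prop}

\begin{proof}
Let $\Gamma$ be the automorphism group of $x$. Make the domain stable by adding a $\Gamma$-invariant set of marked points, and let $S$ be the base of its universal deformation. Then $S\to\fM$ is smooth, and $Y=\M\times_\fM S$ is open in $\Hom_S(C_S,X)$. We work with small invariant Stein neighbourhoods of $x$. By averaging, all choices below can be made equivariantly.

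Embed $Y$ over $S$ into an open subset $A_0$ of $S\times H^0(C_x,u^*T_X)$, so that the relative tangent spaces at $x$ agree. Let $I$ be the ideal of $Y$. Let $E$ be the trivial bundle with fibre $\Ob_x$, and choose $\eta:E|_Y\to\Ob$ inducing the identity at $x$. As the fibres of $\pi$ are curves and $Y$ is Stein,
\[
  H^1(C_Y,\pi^*\calf\otimes u^*T_X)=H^0(Y,\calf\otimes\Ob)
\]
for every coherent $\calf$. So $\ob$ lifts to a section $s$ of $I\otimes E$, and (a) holds.

We claim that the components of $s$ generate $I$ at $x$. Put $J=(s)+\mathfrak m_xI$. The image of $\ob$ in $(I/J)\otimes\Ob$ is zero, so $u$ extends over the subspace $Y_J$ defined by $J$. This gives a retraction $Y_J\to Y$ over $S$. It is bijective on relative tangent spaces at $x$, hence a closed embedding near $x$. A retraction that is a closed embedding is an isomorphism. Thus $J=I$, and $I=(s)$ by Nakayama's lemma.

At a point $y$ near $x$ the map $\eta_y$ is onto, and the kernel of $ds$ on $T_{A_0/S}$ is $H^0(C_y,u^*T_X)$. Along a vector in $T_{A_0/S}$ the curve does not vary, so the map extends and (a) gives $\eta_y\circ ds=0$. Since $\rk T_{A_0/S}-\rk E=\chi(u^*T_X)$, the sequence in (b) is exact with $T_{A_0/S}$ in place of $T_{A/\fM}$.

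It remains to take a slice. The subspace $D=T_{Y/\M,x}\subset T_xA_0$ maps isomorphically onto $T_{S/\fM}$. Choose a holomorphic map $h:A_0\to D$ with $h(x)=0$ and $dh|_D=\id$, and put $A=[h^{-1}(0)/\Gamma]$. Near $x$ this is smooth and representable over $\fM$, and the zero locus of $s$ in $A$ is an open subset of $\M$. Both $T_{A/\fM}$ and $T_{A_0/S}$ are complements to $T_{Y/\M}\subset\ker ds$ in $T_{A_0/\fM}$, so (b) holds.
\end{proof}

\section{Algebraic Kuranishi charts}

In this chapter $X$ is projective and everything is algebraic. We use the derived moduli stack $\dM$ of stable maps \cite[\S2]{STV}. It is a quasi-smooth derived Deligne-Mumford (DM-) stack with truncation $\M$. The differential of the universal map identifies its tangent complex relative to $\fM$ with $R\pi_*u^*T_X$, and the induced obstruction theory is that of \cite{Be}.

The sheaves $\pi_j\calo_\dM$ are coherent and almost all zero. Their spectral sequence shows, for a vector bundle $\calf$ on $\dM$:
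\begin{equation}\label{serre}
\begin{minipage}{0.85\textwidth}
if $H^i(\M,\pi_j\calo_\dM\otimes\calf)=0$ for all $i>0$ and $j\ge0$, then $H^1(\dM,\calf)=0$ and every section of $\calf|_\M$ lifts to $\dM$.
\end{minipage}
\end{equation}
A closed embedding of $\dM$ into a smooth stack is quasi-smooth. Its cotangent complex is $\caln^\vee[1]$ for a vector bundle $\caln$, and locally it is the derived zero locus of $\rk\caln$ functions \cite[\S2.3]{KR}.

Following \cite{Kr} we call a separated DM-stack \emph{(quasi-) projective} if it is a quotient stack with (quasi-) projective coarse space. By \cite[Thm.~5.3]{Kr} such a stack has a generating sheaf and is open in a projective one.

\subsection{A smooth ambient stack}

\begin{lemma}\label{ambient}
The morphism $\dM\to\fM\times X^n$ factors as a closed embedding into a quasi-projective DM-stack $U$, followed by a smooth morphism.
\end{lemma}

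\begin{proof}
The ample line bundle on the coarse space of $\M$ constructed in \cite[\S4.3]{FP} is built from line bundles $\omega_\pi(\sum x_i)^a\otimes u^*\calo_X(b)$, by taking determinants of direct images and restrictions to the marked points. It therefore extends to $\dM$. By (\ref{serre}) and Serre vanishing, a high power $L$ of it defines a morphism $\dM\to\pr^m$ that embeds the coarse space.

Let $\call$ be a high power of $\omega_\pi(\sum x_i)\otimes u^*\calo_X(3)$, so that it is very ample without $H^1$ on the fibres. Let $V=\pi_*\call$, of rank $r$. Prestable curves with a line bundle of this kind and degree form a stack $[B_0/\GL_r]$ that is smooth over $\fM$. Here $B_0$ is locally closed in the product of a Hilbert scheme with $(\pr^{r-1})^n$. The bundle $\call$ gives a morphism $\dM\to[B_0/\GL_r]$.

The stabilizers of $\M$ act faithfully on $V$. Hence the frame bundle $\mathrm{Fr}$ of $V|_\M$ is a scheme, affine over $\pr^m$. Its algebra of functions is generated by an equivariant coherent subsheaf. This is a quotient of $\rho^\vee\otimes\calo(-e)$ for some $e$ and some representation $\rho$ of $\GL_r$. We obtain an equivariant closed embedding of $\mathrm{Fr}$ into $R=\Tot_{\pr^m}(\rho\otimes\calo(e))$, given by a section $\sigma$ of $\rho(V)\otimes L^e$ on $\M$. We may replace $\sigma$ by $(z_0^{e'}\sigma,\dots,z_m^{e'}\sigma)$, where the $z_i$ are the homogeneous coordinates. For large $e'$ this lifts to $\dM$ by (\ref{serre}).

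The orbits in $\mathrm{Fr}$ are closed and have finite stabilizers, so they lie in the properly stable locus $R^s$. Thus $\dM\to[R^s/\GL_r]$ is a closed embedding. Now take
\[
  U=[(R^s\times B_0)/\GL_r]\times X^n .
\]
This is a quasi-projective DM-stack by geometric invariant theory \cite[Prop.~2.18]{MFK}. It is smooth over $\fM\times X^n$, and it is representable and separated over $[R^s/\GL_r]$.
\end{proof}

\subsection{Negative bundles}

We need a vanishing theorem that is uniform in all symmetric powers.

\begin{lemma}\label{negative}
Let $\calf_0,\dots,\calf_c$ be coherent sheaves on a projective DM-stack $P$. There is a vector bundle $E$ on $P$ with the following properties.
\begin{enumerate}
\item There is a surjection $E\to\calf_0$.
\item $H^i(P,\calf_j\otimes\Sym^kE^\vee)=0$ for all $i\ge1$, $k\ge1$ and all $j$.
\item There is a proper morphism $y:\Tot E\to\az^l$ whose components are homogeneous of positive degree on the fibres, and such that $y^{-1}(0)$ is the zero section as a set.
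\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:P\to\bar P$ be the coarse space and $L$ a very ample bundle on it, generated by sections $z_0,\dots,z_m$. Using a generating sheaf we find a vector bundle $V_0$ that surjects onto $\calf_0$. Put $V=V_0^{\oplus(m+1)}$ and $E=V\otimes L^{-a}$. The sections $z_i^a$ show that (1) holds for every $a\ge0$.

Locally $p_*$ takes invariants under a finite group. It is therefore exact, $\cals=p_*\Sym V^\vee$ is a finitely generated graded algebra, and each $p_*(\calf_j\otimes\Sym V^\vee)$ is a finite $\cals$-module. There is an $a_0\ge 0$ such that for $a\ge a_0$ the algebra $\bigoplus_k\cals_k\otimes L^{ka}$ is generated by finitely many global sections $y_1,\dots,y_l$, homogeneous of positive degree. They embed the coarse space of $\Tot E$ as a closed subscheme into $\bar P\times\az^l$. This gives (3).

Apply this with $a=a_0$. Then $\bigoplus_kp_*(\calf_j\otimes\Sym^kV^\vee)\otimes L^{ka_0}$ is a coherent sheaf on $\bar P\times\az^l$. Serre vanishing relative to $\az^l$ gives $e_0\ge0$ with
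\[
  H^i\big(P,\calf_j\otimes\Sym^kV^\vee\otimes L^{ka_0+e}\big)=0
  \qquad(i\ge1,\ k\ge0,\ e\ge e_0).
\]
For $a\ge a_0+e_0$ and $k\ge1$ we have $k(a-a_0)\ge e_0$, which proves (2).
\end{proof}

\subsection{Construction of the algebraic chart}

\begin{prop}\label{algchart}
There are a quasi-projective DM-stack $A$, smooth and quasi-projective over $U$, and a section $s$ of a vector bundle $E$ on $A$ whose derived zero locus is isomorphic to $\dM$ over $U$.
\end{prop}

\begin{proof}
Let $P$ be a projective DM-stack containing $U$ as an open substack. Since $\M$ is proper, $\dM\to P$ is a quasi-smooth closed embedding. Let $\caln$ be its normal bundle and $c$ the rank of $\caln$. Choose $E$ by Lemma~\ref{negative} for the sheaves $\calf_j=\pi_j\calo_\dM\otimes\caln$. By (\ref{serre}) there is a surjection $\phi:E|_\dM\to\caln$, and
\begin{equation}\label{vanishing}
  H^1(\dM,\caln\otimes\Sym^kE^\vee)=0\qquad(k\ge1).
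\end{equation}
Let $Y=\Tot E$ and let $Y_k\subset Y$ be the $k$-th infinitesimal neighbourhood of the zero section $Y_0=P$.

\medskip\noindent
\emph{Step 1: the formal deformation.}
We construct $\dM_k\to Y_k$ with $\dM_0=\dM$, together with isomorphisms between $\dM_{k-1}$ and the derived restriction of $\dM_k$ to $Y_{k-1}$. The ideal of $Y_{k-1}$ in $Y_k$ has square zero and equals $\Sym^kE^\vee$. By deformation theory \cite[\S7.4.2]{Lu}, the extensions of $\dM_{k-1}$ to $Y_k$ are the null-homotopies of a certain morphism
\[
  \LL_{\dM_{k-1}/Y_{k-1}}[-1]\longrightarrow\Sym^kE^\vee|_\dM[1].
\]
Its class lies in the group (\ref{vanishing}), so an extension exists. For $k=1$ the projection $Y_1\to P$ provides one extension, and the others correspond to morphisms $E|_\dM\to\caln$. We take for $\dM_1$ the one given by $\phi$.

Let $\Spec O\to U$ be a small affine \'etale neighbourhood of a point of $\M$, and let $e_1,\dots,e_r$ be fibre coordinates of $E$ over it. There $\dM$ is the derived zero locus of $c$ functions. Suppose that $\dM_{k-1}$ has been presented as the derived zero locus of $c$ functions $f^{(k-1)}$. Such a presentation is given by $c$ elements in $\pi_0$ of the fibre of $\calo_{Y_{k-1}}\to\calo_{\dM_{k-1}}$. They lift to the fibre of $\calo_{Y_k}\to\calo_{\dM_k}$, which is connective. We get functions $f^{(k)}$ and a map from their Koszul algebra to $\calo_{\dM_k}$. It is an equivalence, because it is one modulo a nilpotent ideal.

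The limit of the $f^{(k)}$ is a tuple $f\in O[[e]]^c$. Along $\M$ the matrix $\partial f/\partial e$ is $\pm\phi$, which has rank $c$. So $f$ is part of a regular system of parameters at each maximal ideal containing it. It follows that
\begin{equation}\label{holim}
  \operatorname*{holim}_k\,\calo_{\dM_k}(\Spec O)
  \simeq\operatorname{Koszul}(O[[e]];f)\simeq O[[e]]/(f)
\end{equation}
is an ordinary ring.

\medskip\noindent
\emph{Step 2: algebraization over a complete ring.}
Let $\hat Y=Y\times_{\az^l}\Spec\cz[[y]]$. It is proper over $\cz[[y]]$, and by Lemma~\ref{negative},(3) its $y$-adic completion is the completion of $Y$ along $Y_0$. The truncations of the $\dM_k$ form a closed formal substack. By Grothendieck's existence theorem for proper stacks \cite[Thm.~1.4]{Ol} it is the completion of a closed substack $\hat A\subset\hat Y$.

All closed points of $\hat A$ lie in $\M$, and there the completed ideal of $\hat A$ is generated by the regular sequence $f$. So $\hat A\to\hat Y$ is a regular embedding. By (\ref{holim}) the completed structure sheaf of $\hat A$ is the homotopy limit of the $\calo_{\dM_k}$. This gives a morphism $\dM_1\to\hat A$ over $\hat Y$. The local equations show that it identifies $\dM_1$ with the derived restriction of $\hat A$ to $Y_1$.

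\medskip\noindent
\emph{Step 3: approximation.}
Write $\cz[[y]]$ as the union of its finitely generated $\cz[y]$-subalgebras $R_\alpha$. Let $Y_\alpha$ be the ordinary fibre product $Y\times_{\az^l}\Spec R_\alpha$. For large $\alpha$ the embedding $\hat A\to\hat Y$ is the derived pull-back of a quasi-smooth closed embedding $A_\alpha\to Y_\alpha$. This is the usual limit argument. Local equations descend. Equivalences between their Koszul algebras, and homotopies between those, descend because Koszul algebras are homotopically of finite presentation. The mapping spaces involved have no homotopy above degree $c$, so only finitely many gluing data occur.

By Artin's approximation theorem \cite[Thm.~1.10]{Ar} there are an \'etale neighbourhood $\Spec R'$ of $0\in\az^l$, with one point over $0$, and a homomorphism of $\cz[y]$-algebras $R_\alpha\to R'$ that agrees with $R_\alpha\to\cz[[y]]$ modulo $(y)^2$. Let $Y'=Y\times_{\az^l}\Spec R'$, and let $A'\to Y'$ be the derived pull-back of $A_\alpha$.

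The ideal $(y)^2$ vanishes on $Y_1$. So $Y_1$ embeds into $\hat Y$ and into $Y'$, and the two resulting morphisms $Y_1\to Y_\alpha$ agree. Hence the derived restriction of $A'$ to $Y_1$ is $\dM_1$. Moreover $Y'\to Y$ is \'etale, and the preimage of the zero section is $Y_0$. The derived zero locus of the tautological section $s$ of $E$ on $A'$ is therefore $\dM$.

At a point of $\M$ the cotangent complex of $A'$ over $P$ is $[\caln^\vee\to E^\vee]$. Its differential is determined by the restriction to $Y_1$, so it is the injection $\pm\phi^\vee$. Thus $A'\to P$ is smooth along $\M$. Let $A$ be the open substack of $A'$ that lies over $U$ and is smooth over it. In particular $A$ is an ordinary smooth stack. It is quasi-projective over $U$, because it is locally closed in $Y'$ and $Y'$ is affine over $P$.
\end{proof}

\begin{lemma}\label{algishol}
After shrinking $A$ around $\M$, the triple $(A,E,s)$ is a holomorphic chart for $\M$.
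\end{lemma}

\begin{proof}
The morphism $A\to\fM$ is smooth. It is representable along $\M$, hence on a neighbourhood. Let $\eta$ be the restriction to $C_\M$ of
\[
  u^*\Omega_X\longrightarrow\LL_{C_\dM/C_\fM}=\pi^*\LL_{\dM/\fM}
  \longrightarrow\pi^*\LL_{\dM/A}=\pi^*E^\vee[1].
\]
By functoriality its composition with $E^\vee\to I/I^2$ is
$u^*\Omega_X\to\LL_{C_\M/C_A}\to\pi^*(I/I^2)[1]$.
This is the obstruction class \cite[III.2.2]{Il}, up to a sign that we absorb into $\eta$. So (a) holds. The first arrow is adjoint to the isomorphism $T_{\dM/\fM}\simeq R\pi_*u^*T_X$. Therefore $\eta$ is, up to sign, the last morphism of the exact triangle
\[
  T_{\dM/\fM}\longrightarrow T_{A/\fM}|_\dM\xrightarrow{\ ds\ }E|_\dM\longrightarrow T_{\dM/\fM}[1].
\]
The long exact sequence at $x$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main},(1)]
It only remains to compactify $A$. The morphism $A\to P\times X^n$ is quasi-projective. By functorial resolution of singularities, $A$ is the complement of a divisor in a smooth stack $\bar A$ that is projective over $P\times X^n$. The bundle $E$ comes from $P$, and $s$ extends to a section of $E(D)$ for some divisor $D$ supported on the boundary. Since $\M$ is proper, the zero locus of this extension is the disjoint union of $\M$ and a substack supported on the boundary. After further blow-ups in the boundary the latter is a divisor $D'$. As a section of $E(D-D')$, $s$ then has no zeros outside $A$.
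\end{proof}

\section{Symplectic Kuranishi charts}

We return to the general $X$ of Chapter~1.

\subsection{Spaces of perturbed holomorphic maps}

Let $C_B\to B$ be a holomorphic family of prestable curves over a complex manifold, and $S\to B$ a submersion of smooth manifolds. By a \emph{perturbation} on $C_S$ we mean a smooth section $\nu$ of $\Omega^{0,1}_{C_S/S}\otimes_\cz T_X$ over $C_S\times X$ that vanishes on the product of $X$ with a neighbourhood of the nodes. Let
\[
  \cals(\nu)=\{(p,v)\mid p\in S,\ v:C_p\to X,\ \dbar v=\nu_p(v)\},
\]
with the topology of Hausdorff convergence of graphs.

\begin{prop}\label{solutions}
Let $(p_0,v_0)\in\cals(\nu)$ with $\nu_{p_0}=0$. Assume that the forms $(\partial_\zeta\nu)(v_0)$, $\zeta\in T_{S/B,p_0}$, span $H^1(C_{p_0},v_0^*T_X)$. Then a neighbourhood of $(p_0,v_0)$ has a unique structure of smooth manifold with the following properties: the projection to $S$ and the evaluations along local smooth sections of $C_S$ avoiding the nodes are smooth, and finitely many of these maps give an embedding. The projection to $B$ is a submersion. Its vertical tangent space at $(p_0,v_0)$ is
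\[
  \{(\zeta,\xi)\mid \zeta\in T_{S/B,p_0},\ \xi\in C^\infty(C_{p_0},v_0^*T_X),\
  \dbar\xi=(\partial_\zeta\nu)(v_0)\}.
\]
\end{prop}

\begin{proof}
Near a node of $C_{p_0}$ the family has the form $xy=t$ with $|x|,|y|<2$, where $t$ is a holomorphic function on $B$. We take these neighbourhoods so small that $\nu$ vanishes on them and $v_0$ maps their closures into holomorphic coordinate charts. Removing the necks $|x|,|y|<1$ leaves a smooth fibre bundle. We trivialize it, preserving $x$ and $y$ near the boundary. Its fibre $\Sigma$ then carries complex structures $j_p$ that are constant near $\partial\Sigma$.

A vector valued holomorphic function on a neck is uniquely of the form $f_0+f_+(x)+f_-(y)$, with $f_0$ constant and $f_\pm(0)=0$. This holds for $t=0$ as well. Fix $k\ge3$. Let $\mathbb H^k$ be the Hilbert space of collections $f$ of such triples, one for each neck, with boundary values of $f_\pm$ of Sobolev class $H^{k-1/2}$. The values on the two boundary circles of a neck are
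\[
  f_0+f_+(x)+f_-(t/x)\quad\text{and}\quad f_0+f_+(t/y)+f_-(y).
\]
They define a bounded operator $R_p:\mathbb H^k\to H^{k-1/2}(\partial\Sigma)$ that depends holomorphically on the parameters $t$. Thus
\begin{equation}\label{section}
  (p,v,f)\longmapsto\big(\dbar_{j_p}v-\nu_p(v),\ v|_{\partial\Sigma}-R_pf\big)
\end{equation}
is a smooth section of a Hilbert bundle over an open subset of $S\times H^k(\Sigma,X)\times\mathbb H^k$. At a zero, $v$ and $f$ glue holomorphically by Morera's theorem. So the zero set is a neighbourhood of $(p_0,v_0)$ in $\cals(\nu)$. The two topologies agree by interior elliptic estimates.

Consider the linearized equation at a zero, with an arbitrary right hand side. On the collars of $\partial\Sigma$ we solve its first component by the Cauchy transform. By Fourier expansion, the remaining boundary datum is the sum of an element in the image of $R_p$ and the boundary value of a holomorphic function on the collars. After cutting off, we are left with a right hand side whose second component is zero and whose first component is supported in the interior of $\Sigma$. For such data the linearized equation is the ordinary linearized equation on $C_p$, and its solutions are holomorphic across $\partial\Sigma$.

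At $(p_0,v_0)$ this equation is solvable by the hypothesis, with $\zeta\in T_{S/B}$. The implicit function theorem now gives a manifold that is submersive over $B$, with the stated tangent space. The same reduction and interior regularity show that, at nearby zeros, kernel and surjectivity of the linearization of (\ref{section}) do not depend on $k$. Hence neither does the manifold structure. So evaluation is smooth over $\Sigma$, and by Cauchy's formula also on the necks away from the nodes.

A tangent vector with zero image in $T_S$ is a holomorphic section of $v_0^*T_X$. These are separated by their values at finitely many points, which gives the local embedding. Uniqueness is clear.
\end{proof}

By uniqueness these structures agree on overlaps and are preserved by symmetries. A continuous map into $\cals(\nu)$ is smooth as soon as its compositions with the projection and the evaluations are smooth.

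\subsection{Thickenings and gauges}\label{sec:gauge}

Let $G$ be a compact Lie group acting by holomorphic automorphisms on a complex manifold $B$ and on a family $C_B\to B$, such that $B\to\fM$ is smooth. Let $W$ be a finite dimensional complex representation of $G$, and $\lambda$ an equivariant complex linear map from $W$ to perturbations on $C_B$. Let
\[
  N\subset\M\times_\fM B
\]
be the open set where $\lambda$ induces a surjection $W\to\Ob_x$. By Proposition~\ref{solutions}, with $S=B\times W$, an invariant neighbourhood $\calt$ of $N$ in
\[
  \{(b,w,v)\mid b\in B,\ w\in W,\ \dbar v=\lambda(w)(v)\}
\]
is a $G$-manifold, submersive over $B$, in which $N$ is the zero set of the coordinate $w$. Along $N$ the bundle $T_{\calt/B}=\{(w,\xi)\mid\dbar\xi=\lambda(w)\}$ is complex, and $dw:T_{\calt/B}\to W$ has kernel $H^0(C_x,u^*T_X)$ and cokernel $\Ob_x$.

The space $[N/G]$ still has positive dimensional fibres over $\M$. They are removed by a further equation, which may involve auxiliary variables. Let $\calt'$ be an invariant open subset of the total space of a smooth $G$-vector bundle $H$ on $\calt$, and let $N'\subset\calt'$ be the part over $N$. The fibres of $N'\to\M$ are $G$-manifolds.

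\begin{defi}\label{gauge}
A \emph{gauge} is a continuous invariant section $\gamma$ of a smooth $G$-vector bundle $Q$ on $\calt'$ such that
\begin{enumerate}
\item $K=N'\cap\gamma^{-1}(0)$ satisfies $[K/G]\simeq\M$ by the natural map,
\item $\gamma|_{N'}$ has a continuous derivative along the fibres of $N'\to\M$,
\item along $K$ this derivative induces an isomorphism $T_{N'/\M}/\mathfrak g\to Q$, where $\mathfrak g$ is the Lie algebra of $G$.
\end{enumerate}
The associated \emph{symplectic chart} is $([\calt'/G],\,W\oplus Q,\,(w,\gamma))$, with $\calt'$ shrunk around $K$ so that the stabilizers are finite.
\end{defi}

The maps $o_x$ are induced by $\lambda$ on $W$ and vanish on $Q$. Since $T_{N'/\M}\simeq T_{B/\fM}\oplus H$, condition (3) cancels $Q$ in the virtual tangent bundle and leaves
\begin{equation}\label{stablycomplex}
  (T_{\calt/B}-W)+(T_B-T_{B/\fM}).
\end{equation}
This defines the stable complex structure. It is the usual one, the sum of the index bundle of $\dbar$ and the tangent complex of $\fM$.

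Symplectic charts always exist, by the construction of \cite[\S4]{AMS2} with a complex linear approximation scheme. There $B$ is a space of curves in $\pr^r$ given by complete non-special linear systems, and $G=U(r+1)$. A Hermitian line bundle on $X$ with taming curvature assigns to each $v$ a very ample line bundle $L_v$ on its domain, and $H$ has fibre $\Hom(\cz^{r+1},H^0(L_v))$. A basis $\sigma$ of $H^0(L_v)$ defines a second point $b_\sigma\in B$ with the same underlying curve as $b$. The two components of $\gamma$ are the logarithm of the Gram matrix of $\sigma$, and the normal coordinate of $(b,b_\sigma)$ in a tubular neighbourhood of the diagonal of $B\times_\fM B$. On a fibre over $\M$ they vanish transversally along the orbit where $\sigma$ is unitary and $b=b_\sigma$.

For condition (2) note that $H^0(L_v)$ is constant along the fibres of $N\to\M$; we choose the smooth structure of $H$ compatibly with this. If the metric used for the Gram matrix depends on $b$, we evaluate it at $b_\sigma$. This is a deformation that does not move the zero locus.

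\begin{lemma}\label{smoothing}
After shrinking, every symplectic chart can be deformed through symplectic charts into a smooth one.
\end{lemma}

\begin{proof}
Locally $N$ is the product of a uniformizer of $\M$ and a polydisc. The projection to $B$ and finitely many evaluations along holomorphic sections embed $N$ locally into a complex manifold. So holomorphic functions on $N$ extend locally to smooth functions on $\calt$. By polynomial approximation, a partition of unity and averaging, we find a smooth invariant section $\gamma'$ which on $N'$, near $K$, is close to $\gamma$ together with its fibre derivative. By (3) and the implicit function theorem with parameters, $(1-r)\gamma+r\gamma'$ has exactly one orbit of zeros in each fibre, within a fixed small neighbourhood of $K$. It is cut out transversally and depends continuously on $(x,r)\in\M\times[0,1]$.
\end{proof}

\section{Comparison of holomorphic and symplectic charts}

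In view of Lemma~\ref{algishol}, Theorem~\ref{main},(2) is the case $K_0=\M$ of the following result. Its proof takes up this chapter.

\begin{theorem}\label{comparison}
Let $(A,E,s)$ be a holomorphic chart for $\M'\subset\M$, and let $K_0\subset\M'$ be compact. Every smooth symplectic chart is equivalent to $(A,E,s)$ near $K_0$.
\end{theorem}

We shrink $A$ around $K_0$ whenever necessary.

\subsection{Extension of the universal map}

Since $A\to\fM$ is smooth, $C_A$ is a complex orbifold. Let $\cala$ be the sheaf of smooth complex functions on $C_A$ that are holomorphic along the fibres in a neighbourhood of the nodes. It has partitions of unity, because bump functions can be chosen constant along the fibres near the nodes. A holomorphic function of sections of $\cala$ lies in $\cala$, so we may speak of $\cala$-maps to $X$. The operator $\dbar$ is always taken along the fibres.

\begin{lemma}\label{extension}
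There are an $\cala$-map $\Phi:C_A\to X$ extending $u$, and a smooth complex linear map $\tau$ from $E$ to perturbations on $C_A$, such that
\[
  \dbar\Phi_a=\tau_a(s(a))(\Phi_a)\qquad\text{for all }a\in A.
\]
Moreover, the following holds at every $x\in\M'$.
\begin{enumerate}
\item For $\eps\in E_x$ the form $\tau_x(\eps)(u_x)$ represents $\eta_x(\eps)$.
\item The derivative $d\Phi:T_{A/\fM,x}\to C^\infty(C_x,u^*T_X)$ is complex linear. On $\ker ds$ it is the natural isomorphism with $H^0(C_x,u^*T_X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\pi^{-1}(K_0)$ by finitely many small open sets $O_i\subset C_A$ with Stein uniformizers, on which $u$ has holomorphic extensions $u_i$. Represent $\eta$ by a cocycle $(\eta_{ij})$. By Definition~\ref{holchart},(a) we can correct the $u_i$ so that $u_j-u_i\equiv\eta_{ij}(s)$ modulo $I^2$. As $s$ generates $I$, we then have locally, in holomorphic coordinates on $X$,
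\begin{equation}\label{cocycle}
  u_j-u_i=\tilde\eta_{ij}(s)
\end{equation}
for some holomorphic extension $\tilde\eta_{ij}$ of $\eta_{ij}$. Let $(\rho_l)$ be a partition of unity in $\cala$, and put $\kappa_i=\sum_l\rho_l\eta_{il}$ on $O_i\cap C_{\M'}$. Then $\kappa_i-\kappa_j=\eta_{ij}$. The forms $\dbar\kappa_i$ patch to the Dolbeault representative of $\eta$; this fixes our sign convention.

Call a local $\cala$-map $\Phi$ \emph{adapted} if near each point of $O_i\cap C_{\M'}$ it satisfies, in holomorphic coordinates on $X$,
\begin{equation}\label{adapted}
  \Phi-u_i=h(s),
\end{equation}
where $h$ is a matrix with entries in $\cala$ that equals $\kappa_i$ at the points of $C_{\M'}$. By (\ref{cocycle}) the condition does not depend on $i$. It does not depend on the coordinates either: a change of coordinates $\varphi$ multiplies $h$ by
\[
  \int_0^1d\varphi\big(u_i+r(\Phi-u_i)\big)\,dr,
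\]
which has entries in $\cala$ and equals $d\varphi$ on $C_{\M'}$.

Adapted maps exist locally, for example $\sum\rho_lu_l$ formed in one coordinate chart. If $\Phi'$ and $\Phi''$ are adapted and $\chi\in\cala$ is a cut-off function, then $\chi\Phi'+(1-\chi)\Phi''$, formed in a convex coordinate chart, is adapted. We patch finitely many local adapted maps in this way, one coordinate chart at a time. This gives an adapted map $\Phi$ on a neighbourhood of $\pi^{-1}(K_0)$, hence on $C_A$ after shrinking $A$.

The section $s$ is constant along the fibres, so (\ref{adapted}) gives $\dbar\Phi=(\dbar h)(s)$, with $\dbar h=\dbar\kappa_i$ over $\M'$. Where $s\neq0$ we can trivially write $\dbar\Phi$ as a linear expression in $s$. A partition of unity now gives a section $\tau$ of $E^\vee\otimes\Omega^{0,1}_{C_A/A}\otimes\Phi^*T_X$ that vanishes near the nodes, satisfies $\dbar\Phi=\tau(s)$, and has property (1). We extend it from the graph of $\Phi$ to $C_A\times X$ by complex linear parallel transport along short geodesics and a cut-off.

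Finally, (\ref{adapted}) gives $d\Phi(\zeta)=du_i(\zeta)+\kappa_i(ds(\zeta))$, which proves (2).
\end{proof}

\subsection{Comparison before gauge fixing}

Fix a smooth symplectic chart, with the notation of Section~\ref{sec:gauge}. The fibre product $A_B=A\times_\fM B$ is a complex $G$-manifold, submersive over $A$ and over $B$. The zero set of $s$ in $A_B$ is $\M'\times_\fM B$. Let $N_0\subset N$ be the image of the part of $K$ over $K_0$. It is compact and invariant. Near $N_0$ the zero sets of $s$ in $A_B$ and of $w$ in $\calt$ both equal $N$. In this section everything is $G$-equivariant and defined near $N_0$.

\begin{lemma}\label{morphism}
There are a smooth map $f:A_B\to\calt$ over $B$, equal to the identity on $N$, and a smooth real linear map $\psi:E\to W$ with $w\circ f=\psi(s)$. Along $N$ the maps $\lambda\circ\psi$ and $\eta$ from $E_x$ to $\Ob_x$ agree, and
\begin{equation}\label{exact}
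  0\longrightarrow T_{A_B/B}\xrightarrow{(df,\,ds)}T_{\calt/B}\oplus E
  \xrightarrow{dw-\psi}W\longrightarrow0
\end{equation}
is exact. This sequence is homotopic through exact sequences to a complex linear one.
\end{lemma}

\begin{proof}
Consider the space with both perturbations,
\[
  \cald=\{(a,e,w,v)\mid a\in A_B,\ e\in E_a,\ w\in W,\
  \dbar v=\tau_a(e)(v)+\lambda(w)(v)\}.
\]
It contains $N$ as the set of points $(a,0,0,u_a)$. By Proposition~\ref{solutions} it is a manifold near $N_0$, submersive over $B$. Its vertical tangent space along $N$ is
\[
  \{(\zeta,\eps,w,\xi)\mid\dbar\xi=\tau(\eps)+\lambda(w)\},
\]
with $\zeta\in T_{A_B/B}$ arbitrary. Since $\lambda$ is onto $\Ob_x$, the projection $\cald\to\Tot_{A_B}E$ is a submersion.

By Lemma~\ref{extension}, $a\mapsto(a,s(a),0,\Phi_a)$ is a smooth section of this submersion over the graph of $s$. Choose an invariant horizontal distribution, and extend the section by lifting the paths $r\mapsto(a,s(a)+r\eps)$. We get a section $\varsigma$ over a neighbourhood of $N_0$ in $\Tot E$.

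A point of $\cald$ with $e=0$ determines a point of $\calt$, and this map is smooth. Let $f(a)$ be the image of $\varsigma(a,0)$. Because $w(\varsigma(a,s(a)))=0$, we have $w(f(a))=\psi_a(s(a))$ with
\[
  \psi_a=-\int_0^1\frac{\partial(w\circ\varsigma)}{\partial e}\big(a,r\,s(a)\big)\,dr .
\]

Along $N$ the horizontal lift of $\eps\in E_x$ has the form $(0,\eps,-\psi\eps,\theta\eps)$, and
\begin{equation}\label{theta}
  \dbar(\theta\eps)=\tau(\eps)-\lambda(\psi\eps),\qquad
  df(\zeta)=\big(\psi(ds\,\zeta),\ d\Phi(\zeta)-\theta(ds\,\zeta)\big).
\end{equation}
The first equation and Lemma~\ref{extension},(1) give $\lambda\psi=\eta$ in $\Ob_x$. By Definition~\ref{holchart},(b), $\psi$ therefore induces an isomorphism from the cokernel of $ds$ to that of $dw$. The second equation and Lemma~\ref{extension},(2) show that $df$ induces an isomorphism of their kernels. These two statements amount to the exactness of (\ref{exact}).

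This argument applies to any pair $(\psi,\theta)$ satisfying the first equation of (\ref{theta}), with $df$ defined by the second. Since $\dbar$, $\tau$ and $\lambda$ are complex linear, the complex linear part of $(\psi,\theta)$ is such a pair. Linear interpolation gives the homotopy.
\end{proof}

Extend $E|_N$ to a smooth complex $G$-vector bundle $E'$ on a neighbourhood of $N_0$ in $\calt$, and choose a smooth complex linear isomorphism $f^*E'\simeq E$.

\begin{prop}\label{stable}
Near $N_0$ there is an equivariant isomorphism over $B$
\[
  (A_B\times W,\ E\oplus W,\ s\oplus s_{\rm can})\ \simeq\
  (\Tot_\calt E',\ W\oplus E',\ w\oplus s_{\rm can}).
\]
It is the identity on $N$ and respects the maps to $\Ob_x$. Along $N$ its vertical differential and its bundle map are homotopic, through isomorphisms, to complex linear maps.
\end{prop}

\begin{proof}
By (\ref{exact}) there are smooth linear maps $\alpha_1:W\to f^*T_{\calt/B}$ and $\alpha_2:W\to E$ with $dw\circ\alpha_1-\psi\circ\alpha_2=\id$. Let $\exp$ be the exponential map of an invariant metric on the fibres of $\calt\to B$. Define
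\[
  \Xi:A_B\times W\longrightarrow\Tot_\calt E',\qquad
  \Xi(a,z)=\big(\exp_{f(a)}(\alpha_1z),\ s(a)+\alpha_2z\big),
\]
where the fibres of $E'$ along the geodesic are identified by parallel transport. Along $N$ the vertical differential of $\Xi$ is $(df,ds)\oplus(\alpha_1,\alpha_2)$, which is bijective by (\ref{exact}). As $\Xi$ is the identity on $N$, it is a diffeomorphism between neighbourhoods of the compact set $N_0$.

The function $w(\exp_{f(a)}(\alpha_1z))-\psi_a(s(a)+\alpha_2z)$ vanishes for $z=0$, and its $z$-derivative there is the identity. So it equals $\Lambda(a,z)z$ for a smooth equivariant matrix $\Lambda$ with $\Lambda(a,0)=\id$. The bundle map
\[
  \Psi_{(a,z)}(\eps,z')=\big(\Lambda z'+\psi(\eps+\alpha_2z'),\ \eps+\alpha_2z'\big)
\]
is invertible near $z=0$. It sends $(s(a),z)$ to the value of $w\oplus s_{\rm can}$ at $\Xi(a,z)$.

Along $N$ the first component of $\Psi$ is $\psi\eps+dw(\alpha_1z')$. Its image in $\Ob_x$ is $\eta_x(\eps)$, as required. Along $N$ both $d\Xi$ and $\Psi$ depend only on the sequence (\ref{exact}) and its splitting. The splittings form an affine space, so the last assertion follows from Lemma~\ref{morphism}.
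\end{proof}

\subsection{Elimination of the gauge}

\begin{proof}[Proof of Theorem~\ref{comparison}]
Stabilize the symplectic chart by $E'$, and let $\tilde Z=[\Tot_{\calt'}E'/G]$ be the resulting orbifold, restricted to a neighbourhood of $K_0$. The invariant submersion
\[
  \Tot_{\calt'}E'\longrightarrow\Tot_\calt E'\xrightarrow{\ \Xi^{-1}\ }A_B\times W\longrightarrow A
\]
descends to a submersion $q:\tilde Z\to A$, which is the identity on the zero loci. Under $\Psi^{-1}$ the bundle becomes $q^*E\oplus V$ with $V=W\oplus Q$. The section becomes $(q^*s,\delta)$ with $\delta=(z,\gamma)$.

In the fibre of $q$ over $x\in\M'$ the equation $z=0$ is transverse, and it cuts out the fibre of $[N'/G]\to\M$. By Definition~\ref{gauge},(3) the derivative of $\delta$ along the fibres of $q$ is therefore an isomorphism at the points of the zero locus. Hence $\delta^{-1}(0)$ is an orbifold near $K_0$ and is \'etale over $A$. Its map to $A$ is the identity on $K_0$, including stabilizers, so it is an isomorphism between neighbourhoods of $K_0$.

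Let $V_0$ be the restriction of $V$ to $\delta^{-1}(0)\simeq A$, and extend the identity of $V_0$ to an isomorphism $V\simeq q^*V_0$. By the same reasoning
\[
  (q,\delta):\tilde Z\longrightarrow\Tot_AV_0
\]
is a diffeomorphism between neighbourhoods of $K_0$. It carries $(q^*s,\delta)$ to $s\oplus s_{\rm can}$. So the stabilization of the symplectic chart by $E'$ is isomorphic to the stabilization of $(A,E,s)$ by $V_0$.

The maps to $\Ob_x$ agree by Proposition~\ref{stable}. On both sides $Q$ is cancelled in the virtual tangent bundle by the fibre derivative of $\gamma$. What remains on the symplectic side is (\ref{stablycomplex}). By Proposition~\ref{stable} this is identified, as a stably complex bundle, with
\[
  (T_{A_B/B}-E)+(T_B-T_{B/\fM})=T_{A_B}-T_{A_B/A}-E=T_A-E.\qedhere
\]
\end{proof}

\section{Limit cones without projectivity}

\subsection{The analytic virtual class}\label{sec:cones}

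Homology is Borel-Moore homology with rational coefficients. By stabilizing we may assume that the bundles of our charts are oriented and of even rank; the ambient orbifolds are then oriented near $\M$. Let $\Theta_F$ denote the Thom class of $F$. The virtual class of a chart $(\tilde Z,F,s)$ for $\M$ is
\[
  [\tilde Z]\cap s^*\Theta_F\in H_{2d}(\M).
\]
It is invariant under equivalence and deformation. For a symplectic chart it is the symplectic virtual class.

We recall Siebert's construction \cite[\S3.1]{Si2}. For $t\to\infty$ the graphs of $t\cdot s$ converge to a cone $C(s)\subset F|_{s^{-1}(0)}$. Their fundamental classes specialize to a class $[C(s)]$ of degree $\dim\tilde Z$ on it. We use the following properties.
\begin{itemize}
\item[(L1)] The virtual class equals $[C(s)]\cap\Theta_F$. Indeed, the homology in \cite[Prop.~3.4]{Si2} between $[C(s)]$ and the graph meets the zero section only over $\M$.
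\item[(L2)] Cone and class can be computed on local uniformizers \cite[Lemma~3.6]{Si2}.
\item[(L3)] For a holomorphic section they are the normal cone of the zero locus and its fundamental class \cite[Prop.~3.5]{Si2}.
\item[(L4)] Stabilization by $V$ replaces them by $C(s)\oplus V$ and $[C(s)]\oplus[V]$. To see this, parametrize the graph of $t\cdot s_{\rm can}$ by its fibre coordinate.
\end{itemize}

The analytic class is defined as in \cite{BF}, except that a topological bundle takes the place of a holomorphic resolution. Let $F$ be an oriented topological vector bundle on $\M$ with linear maps $o_x:F_x\to\Ob_x$. Given a holomorphic chart $(A,E,s_A)$ for $\M'$, a \emph{lift} of $o$ over a local uniformizer of $\M'$ is a continuous linear surjection
\[
  m:F\oplus F'\longrightarrow E\qquad\text{with}\quad\eta_x\circ m=o_x\oplus0 ,
\]
where $F'$ is an auxiliary bundle. We call $(F,o)$ an \emph{obstruction bundle} if such a chart and lift exist near every point. The normal cone $C_{\M'/A}\subset E$ is invariant under translation by $ds(T_{A/\fM})$ \cite[Lemma~3.2]{BF}, so it is a union of fibres of the maps $\eta_x$. The equation
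\begin{equation}\label{conedef}
  [C_F]\oplus[F']=m^{-1}[C_{\M'/A}]
\end{equation}
therefore defines, locally, a cone $C_F\subset F$ and a class on it of top degree $2d+\rk F$.

\begin{lemma}\label{lift}
If a chart $(\tilde Z,F,s)$ is equivalent near $x$ to a holomorphic chart $(A,E,s_A)$, then near $x$ there is a lift $m$ with $[C(s)]\oplus[F']=m^{-1}[C_{\M'/A}]$, and the underlying cones agree as well.
\end{lemma}

\begin{proof}
The equivalence gives an isomorphism $F\oplus F'\simeq E\oplus V$ that respects the maps to $\Ob_x$ and the limit cones with their classes. Let $m$ be its first component, and apply (L2)--(L4).
\end{proof}

\begin{prop}\label{analyticclass}
For an obstruction bundle $(F,o)$ the classes (\ref{conedef}) patch to a class $[C_F]$. The \emph{analytic virtual class} $[C_F]\cap\Theta_F\in H_{2d}(\M)$ does not depend on $(F,o)$.
\end{prop}

\begin{proof}
Let $m_0,m_1$ be lifts for the same chart. Extending by zero we may assume that they have the same $F'$, and we add a further summand $T_{A/\fM}$. By Definition~\ref{holchart},(b) the maps $m_i+r\,ds$ and $(1-r)m_0+rm_1+ds$ are lifts for $0\le r\le1$. The preimage of the normal cone is the same for all of them. By homotopy invariance, $m_0$ and $m_1$ give the same class.

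Two holomorphic charts are locally equivalent, by Theorem~\ref{comparison} and the existence of a smooth symplectic chart. So Lemma~\ref{lift} and (L3) show that the class does not depend on the chart either. Classes of top degree form a sheaf, so the local classes patch.

Let $(F_1,o_1)$ and $(F_2,o_2)$ be obstruction bundles. Local lifts and a partition of unity give a continuous linear map $\ell:F_2\to F_1$ with $o_1\circ\ell=o_2$. The shear by $\ell$ identifies $(F_1\oplus F_2,o_1+o_2)$ with $(F_1\oplus F_2,o_1+0)$, whose cone class is $[C_{F_1}]\oplus[F_2]$. Thus $F_1\oplus F_2$ gives the same virtual class as $F_1$, and by symmetry as $F_2$.
\end{proof}

For projective $X$ we may take for $F$ the bundle $E$ of Theorem~\ref{main}. The analytic class is then the homology class of the algebraic one of \cite{Be}.

\begin{proof}[Proof of Theorem~\ref{kaehler}]
The first assertion follows from Proposition~\ref{localcharts} and Theorem~\ref{comparison}. For the second, Lemma~\ref{smoothing} allows us to compute the symplectic class from a smooth symplectic chart $(\tilde Z,F,s)$. By Lemma~\ref{lift}, $F|_\M$ is an obstruction bundle, $C(s)=C_F$, and $[C(s)]=[C_F]$ locally. These classes have top degree, so they agree globally. Now apply (L1).
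\end{proof}

\subsection{Hodge classes}

The bundle $F$ is not holomorphic, so the Hodge type of the virtual class needs an argument. We use the device by which Gysin maps are defined for obstruction sheaves in \cite{CL}.

\begin{cor}\label{hodge}
The symplectic virtual class is a rational linear combination of classes $h_*(c_{\rm top}(V)\cap[Y])$, where $h:Y\to\M$ is a holomorphic map from a compact complex orbifold and $V$ is a holomorphic vector bundle on $Y$. In particular, if $X$ is K\"ahler and $2g-2+n>0$, its push-forward to $X^n\times\overline{\M}_{g,n}$ is Poincar\'e dual to a Hodge class.
\end{cor}

\begin{proof}
The local irreducible components of $C_F$ are the minimal supports of non-zero classes of top degree. They correspond to the components of $C_{\M'/A}$ in any holomorphic chart. Write $[C_F]=\sum_j[C_j]$, where $C_j$ collects the components whose image in $\M$ has dimension $j$. The image $S_j$ of $C_j$ is a closed analytic subset of pure dimension $j$.

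Choose a proper modification $h:\tilde S\to S_j$ such that $O=h^*\Ob/\text{torsion}$ is locally free. Then $o$ induces a continuous surjection $h^*F\to O$. In a holomorphic chart, the components of the normal cone that belong to $C_j$ have a strict transform in $h^*E$. It is analytic. It is invariant under the kernel of $h^*E\to O$, since this holds over a dense open set. So it descends, with its multiplicities, to an analytic cone cycle $\bar C$ in $O$, independent of the chart.

The pull-back of $[\bar C]$ to $h^*F$ pushes forward to $[C_j]$, because the two classes have top degree and agree generically. Hence $[C_j]\cap\Theta_F=h_*([\bar C]\cap\Theta_O)$. By \cite[Prop.~3.3]{Fu} this is the push-forward of the top Chern class of the universal quotient bundle, evaluated on the closure of $\bar C$ in $\pr(O\oplus\calo)$. Resolving the components of this closure gives the first assertion. For the second, each summand pushes forward to the class of a closed current of type $(p,p)$.
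\end{proof}

\end{document}
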